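\documentclass[a4paper,10pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,esint,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\calA}{\mathcal A}
\newcommand{\calD}{\mathcal D}
\newcommand{\calF}{\mathcal F}
\newcommand{\calH}{\mathcal H}
\newcommand{\calL}{\mathcal L}
\newcommand{\calM}{\mathcal M}
\newcommand{\Qh}{\mathcal Qh}
\newcommand{\Ffid}{F^{fid}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dx}{\,\mathrm dx}
\newcommand{\intO}{\int_\Omega}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\inte}{\operatorname{int}}
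\newcommand{\step}[1]{\par\smallskip\noindent\underline{Step #1.}}

\begin{document}

\title{The quadratic chromaticity-brightness model in Meyer's ``u + v''
framework:\\ relaxation and exact penalization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ferreira, Fonseca, and Mascarenhas proposed a model for denoising color images
that couples Meyer's $G$-norm with a weighted Dirichlet energy of the
chromaticity. Their main theorem concerns a modified problem, in which the
quadratic term is made linear, the average constraints are penalized, and the
brightness is kept away from zero and infinity. We solve the relaxation problem
with none of these modifications, for every exponent $p\ge1$ and every
edge-stopping weight $g$. The number $\liminf_{t\to\infty}t^{p-1}g(t)$ decides
whether the chromaticity may jump, and it determines the Cantor and jump
energies explicitly. Apart from degenerate data, the penalization is exact: the
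penalized, constrained, and relaxed infima coincide for all small values of the
penalty parameter.
\end{abstract}

\tableofcontents

\section{Introduction and Main Results}

Variational denoising recovers an image from a corrupted version by minimizing
the sum of a regularization term and a fidelity term. In the model of Rudin,
Osher, and Fatemi \cite{ROF}, these are the total variation and the squared
$L^2$-distance to the datum. Meyer \cite{Mey} replaced the latter by the
$G$-norm, in which oscillating patterns are small. A color image $u_0$ can be
split into its brightness $b_0:=|u_0|$ and its chromaticity $c_0:=u_0/|u_0|$.
Kang and March \cite{KM} regularize the chromaticity by a Dirichlet integral
whose weight is small across the edges of the brightness.

Ferreira, Fonseca, and Mascarenhas \cite{FFM} combined these ideas. We describe
their model, leaving free the exponent $p\in[1,\infty)$ and the range $I$ of the
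brightness. Throughout, $\Omega\subset\RR^2$ is a bounded, connected, open set
with Lipschitz boundary, the weight $g:[0,\infty)\to(0,1]$ is non-increasing and
Lipschitz, and
\[
I=[\alpha,\beta]\ \text{ with }0<\alpha<\beta<\infty,\qquad\text{or}\qquad
I=[0,\infty),\qquad\text{or}\qquad I=\RR .
\]
The datum $u_0\in L^2(\Omega;\RR^3)$ satisfies $b_0\in I\setminus\{0\}$ a.e.
The unknown is a pair $w=(u,v)$, brightness and chromaticity, in the class
\[
\calA:=\big\{(u,v)\in W^{1,1}(\Omega;I)\times W^{1,p}(\Omega;S^2):\
uv\in W^{1,1}(\Omega;\RR^3)\big\}.
\]
Write $\|f\|_*:=\|f-\fint_\Omega f\|_G$ (see Subsection~\ref{sG}). Given
$\lambda_v,\lambda_b,\lambda_c>0$, set
\begin{align*}
F(w)&:=\intO\big(|\nabla u|+|\nabla(uv)|+g(|\nabla u|)|\nabla v|^p\big)\dx,\\
\Ffid(w)&:=\lambda_v\|uv-u_0\|_*+\lambda_b\|u-b_0\|_*
+\lambda_c\intO|v-c_0|^2\dx,\\
P(w)&:=\Big|\intO(uv-u_0)\dx\Big|+\Big|\intO(u-b_0)\dx\Big|.
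\end{align*}
The residuals $uv-u_0$ and $u-b_0$ belong to Meyer's space exactly when
$P(w)=0$. For $\eps>0$, let $E_\eps:=F+\Ffid+P/\eps$. Let $E_0:=F+\Ffid$ where
$P=0$, and $E_0:=+\infty$ elsewhere. Put
\[
m_\eps:=\inf_{\calA}E_\eps,\qquad\eps\ge0 .
\]

The problem proposed in \cite[(1.4)]{FFM} is $m_0$, with $p=2$ and $I=\RR$.
Three obstacles are identified there. First, the energy does not control
$\nabla v$ where $u$ is small. Second, the integrand is not quasiconvex and has
linear growth from below but quadratic growth from above, which leads to a gap
problem \cite[(1.8)]{FFM}. Third, recovery sequences must respect both the
sphere constraint and the averages \cite[(1.9)]{FFM}. Accordingly, the authors
take $I=[\alpha,\beta]$, $p=1$, and $\eps>0$. Their main result
\cite[Thm.~1.1]{FFM} states that, in this case, $m_\eps$ converges as
$\eps\to0^+$ to the minimum of a relaxed functional whose three densities are
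given by cell formulas, and that almost minimizers converge. In this paper, we
remove all three restrictions.

We need some notation. Since $|v|=1$, the integrand of $F$ is $h(u,\nabla w)$,
where, for $A=(\xi,\eta)\in\RR^2\times\RR^{3\times2}=\RR^{4\times2}$,
\[
h(r,A):=H(r,|\xi|,|\eta|),\qquad
H(r,t,\sigma):=t+\sqrt{t^2+r^2\sigma^2}+g(t)\sigma^p .
\]
Let $\Qh(r,\cdot)$ be the quasiconvex envelope of $h(r,\cdot)$. The relaxed
problem is governed by
\[
\ell:=\liminf_{t\to\infty}t^{p-1}g(t)\in[0,\infty].
\]
For $p=2$, the usual weights $1/(1+(t/a)^2)$ and $e^{-(t/a)^2}$ have $\ell=0$.
If $\ell<\infty$, we define
\begin{equation}\label{defN}
N_\ell(r,A):=\inf_{\tau>|\xi|}\Big\{\tau+\sqrt{\tau^2+r^2|\eta|^2}
+\ell\,\frac{|\eta|^p}{\tau^{p-1}}\Big\},
\end{equation}
and we use the same formula for vectors $(\xi,\eta)\in\RR\times\RR^3$. In
particular, $N_0=|\xi|+\sqrt{|\xi|^2+r^2|\eta|^2}$. For $a,b\in I\times S^2$,
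let
\[
d_\ell(a,b):=\inf\Big\{\int_0^1N_\ell(\gamma_1,\gamma')\dd t:\
\gamma=(\gamma_1,\gamma_2)\in\Lip([0,1];I\times S^2),\ \gamma(0)=a,\
\gamma(1)=b\Big\}.
\]
Set $\iota(r,s):=(r,rs)$ if $\ell=0$, and $\iota(r,s):=(r,rs,s)$ if $\ell>0$.
Let $\calD$ be the set of all $w\in L^1(\Omega;I\times S^2)$ such that
$\iota(w)\in BV$ and, if $\ell=\infty$, $v\in W^{1,1}$. For $w\in\calD$, let
$J$ be the jump set of $\iota(w)$, and define
\[
\calF(w):=\intO\Qh(u,\nabla w)\dx+
\begin{cases}
\displaystyle|D^cu|(\Omega)+|D^c(uv)|(\Omega)+\int_Jd_0(w^+,w^-)\dd\calH^1
&\text{if }\ell=0,\\[3mm]
\displaystyle\intO N_\ell\Big(\tilde u,\frac{\mathrm dD^cw}{\mathrm d|D^cw|}\Big)
\dd|D^cw|+\int_Jd_\ell(w^+,w^-)\dd\calH^1&\text{if }0<\ell<\infty,\\[3mm]
2|D^su|(\Omega)&\text{if }\ell=\infty .
\end{cases}
\]
We set $\calF:=+\infty$ outside $\calD$. If $\ell=0$ and $0\in I$, then $v$ need
not belong to $BV$. In that case, $\nabla v$ denotes the approximate gradient of
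$(uv)/u$ on $\{u\ne0\}$, and $\nabla v:=0$ on $\{u=0\}$. Moreover, $w^\pm$ are
any preimages under $\iota$ of the traces of $\iota(w)$; by \eqref{dequiv}
below, the choice is irrelevant. Finally, let
\[
X:=\{w\in\calD:\ P(w)=0\},\qquad\bar m:=\inf_X(\calF+\Ffid).
\]
We will refer to the condition
\begin{equation}\label{H}
\fint_\Omega b_0\dx\in\inte I .
\end{equation}
It fails only if $I=[\alpha,\beta]$ and either $b_0\equiv\alpha$ or
$b_0\equiv\beta$.

\begin{theorem}\label{main}
Let $p$, $g$, $I$, and $u_0$ be as above.
\begin{itemize}
\item[(i)] The infimum $\bar m$ is finite and attained, and
$m_\eps\uparrow\bar m$ as $\eps\to0^+$.
\item[(ii)] If \eqref{H} holds, then $m_0=\bar m$. Moreover, except possibly
when $I=\RR$ and $c_0$ is constant, there is $\eps_0>0$ such that
\[
m_\eps=m_0=\min_X(\calF+\Ffid)\qquad\text{for all }\eps\in(0,\eps_0].
\]
\item[(iii)] Let $\eps_n\to0^+$ and $\delta_n\to0^+$; under \eqref{H}, the value
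$\eps_n=0$ is also allowed. If $w_n\in\calA$ and
$E_{\eps_n}(w_n)\le m_{\eps_n}+\delta_n$, then $\{w_n\}$ is relatively compact
in $L^1$ and $\{\iota(w_n)\}$ is bounded in $BV$. Every cluster point minimizes
$\calF+\Ffid$ in $X$, and $E_{\eps_n}(w_n)\to\bar m$.
\end{itemize}
\end{theorem}

For $p=1$ and $I=[\alpha,\beta]$, parts (i) and (iii) with $\eps_n>0$ are
\cite[Thm.~1.1]{FFM}. Part (ii) and the explicit singular densities are new
even in that case. Condition \eqref{H} cannot be dropped
(Remark~\ref{sharp}). We do not know whether the exception in (ii) is genuine.
It concerns only monochrome data with a brightness allowed to change sign, and
it does not affect the identity $m_0=\bar m$.

Theorem~\ref{main} rests on the following integral representation.

\begin{theorem}\label{relax}
Let $w\in L^1(\Omega;I\times S^2)$.
\begin{itemize}
\item[(i)] If $w_n\in\calA$ and $\iota(w_n)\to\iota(w)$ in $L^1$, then
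$\calF(w)\le\liminf_nF(w_n)$.
\item[(ii)] If $w\in\calD$, then there are Lipschitz maps $w_n\in\calA$ such
that $w_n\to w$ in $L^2$ and $F(w_n)\to\calF(w)$.
\end{itemize}
In particular, $\calF$ is the $L^1$-lower semicontinuous envelope of $F$,
extended by $+\infty$ outside $\calA$.
\end{theorem}

Thus, for $p=2$ and the usual weights, the relaxed energy has linear growth, and
its singular part is that of $\intO(|\nabla u|+|\nabla(uv)|)\dx$. The reason is
that fine oscillations of $u$ switch off the weight at negligible cost. The bulk
density still depends on $g$ (Remark~\ref{bulk}), and we have no closed formula
for it in general. The next result answers the questions raised in
\cite[(1.8) and (1.9)]{FFM} in the form in which they were posed.

\begin{theorem}\label{extra}
Let $I=[\alpha,\beta]$.
\begin{itemize}
\item[(i)] If $\calF(w)<\infty$ and $\alpha<\fint_\Omega u\dx<\beta$, then the
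maps in Theorem~\ref{relax}(ii) can be chosen with $\intO u_n=\intO u$ and
$\intO u_nv_n=\intO uv$.
\item[(ii)] For every $w\in W^{1,1}(\Omega;I\times S^2)$,
\[
\inf\Big\{\liminf_{n\to\infty}F(w_n):\ w_n\in\calA,\ w_n\rightharpoonup w
\text{ in }W^{1,1}\Big\}=\intO\Qh(u,\nabla w)\dx .
\]
\end{itemize}
\end{theorem}

Relaxation for manifold-valued maps is studied in \cite{DFMT} in Sobolev
spaces, in \cite{ACL,BM,FFM} in $BV$, and in \cite{DFTZ} in Orlicz--Sobolev
spaces with a Young function of class $\Delta_2\cap\nabla_2$. These works assume
matching upper and lower growth bounds. Without a manifold constraint, partial
coercivity with linear growth is treated in \cite{RS}, convex integrands with
$(1,q)$-growth in \cite{BGS}, and relaxation below the growth exponent in
\cite{FMa}. None of these results covers $h$. The decay of a weight also
governs the relaxation of the one-dimensional, second-order model of
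\cite{DFLM}.

We borrow the blow-up and truncation method of Fonseca and M\"uller \cite{FMu},
De Giorgi's slicing, and the averaged projections of Hardt and Lin \cite{HL},
which are also used in \cite{ACL,FFM}. We also use Lipschitz truncation
\cite{AF}, applied to manifold-valued maps in \cite{Haj}. Geodesic jump
energies appear in \cite{ACL}, and deriving an exact penalty from the
surjectivity of a linearized constraint is classical in optimization. Two
points are specific to the present problem. The envelope $\Qh$ has matching
growth bounds, although $h$ does not (Lemma~\ref{dens}). And the averages can be
corrected at linear cost, in a way that never decreases $|\nabla u|$ where it is
large, so that $g(|\nabla u|)$ stays under control (Lemma~\ref{corr}).

Section~\ref{sprel} fixes the notation and recalls known facts.
Section~\ref{smain} deduces Theorem~\ref{main} from Theorem~\ref{relax}, which
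is proved in Section~\ref{srelax}. Theorem~\ref{extra} is proved in
Section~\ref{sextra}.

\section{Notation and Preliminaries}\label{sprel}

\subsection{Notation}

We write $Q:=(-\frac12,\frac12)^2$, $\Pi(s):=s/|s|$, and
$T_k(r):=\max\{-k,\min\{r,k\}\}$. Matrices carry the Euclidean norm $|\cdot|$,
and $\|\cdot\|$ is the operator norm. The letter $C$ denotes constants that do
not depend on the running indices. Subsequences are not relabeled.

\subsection{Meyer's $G$-space}\label{sG}

A function $f\in L^2(\Omega;\RR^d)$ belongs to $G$ if there is
$V\in L^\infty(\Omega;\RR^{d\times2})$ with $\dive V=f$ and zero normal trace,
that is, $\intO f\cdot\varphi=-\intO V:\nabla\varphi$ for all
$\varphi\in W^{1,1}(\Omega;\RR^d)$. The norm $\|f\|_G$ is the infimum of
$\|V\|_\infty$ over these fields. By the Poincar\'e--Sobolev inequality and the
Hahn--Banach theorem, $G$ is the space of $L^2$-functions with zero mean, and
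\begin{equation}\label{dual}
\|f\|_*=\sup\Big\{\intO f\cdot\varphi\dx:\ \intO\varphi\dx=0,\
\intO|\nabla\varphi|\dx\le1\Big\}\le C\|f\|_{L^2}.
\end{equation}
Hence $\|\cdot\|_*$ is a continuous and weakly lower semicontinuous seminorm on
$L^2$. By smooth approximation,
\begin{equation}\label{dual2}
\intO R\cdot f\dx\le|DR|(\Omega)\,\|f\|_*\qquad
\text{for every $R\in BV$ with zero mean.}
\end{equation}

\subsection{Functions of Bounded Variation}

We follow \cite[Ch.~3]{AFP}. Thus $Dw=\nabla w\,\calL^2+D^cw+D^jw$,
$D^sw=D^cw+D^jw$, and $\tilde w$ is the approximate limit of $w$, defined
outside $S_w$. We use the coarea formula, the chain rule, and the following
facts. If $\psi$ is Lipschitz, then $|D\psi(w)|\le\Lip(\psi)|Dw|$ as measures,
and the traces of $\psi(w)$ on $J_w$ are $\psi(w^\pm)$. The derivatives of two
$BV$ functions agree on the set where their approximate limits agree. By
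Alberti's theorem \cite{Alb}, $\mathrm dD^cw/\mathrm d|D^cw|$ has rank one
$|D^cw|$-a.e.

Suppose that $w\in BV(\Omega;\RR^d)$ takes values in a compact convex set. By
\cite[Prop.~3.21]{AFP} and a projection, $w$ has an extension $\bar w$ to
$\RR^2$ with values in the same set, with finite variation, and with
$|D\bar w|(\partial\Omega)=0$. We call $w_n:=\varrho_n*\bar w$ the
\emph{mollifications} of $w$, where $\varrho_n$ is a standard mollifier
supported in $B(0,1/n)$. They satisfy
\begin{gather}
\nabla w_n=\nabla w+\varrho_n*D^cw+R_n\ \text{ in }\Omega,\qquad
\limsup_{n\to\infty}\|R_n\|_{L^1(\Omega)}\le|D^jw|(\Omega),\label{mol1}\\
\lim_{n\to\infty}\ \sup_{|x-y|\le1/n}|w_n(x)-\tilde w(y)|=0\qquad
\text{for every }y\in\Omega\setminus S_w.\label{mol2}
\end{gather}

\subsection{Quasiconvex Functions}

By Dacorogna's formula \cite[Ch.~6]{Dac}, the largest quasiconvex function
below $h(r,\cdot)$ is
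\begin{equation}\label{defQ}
\Qh(r,A)=\inf\Big\{\int_Qh(r,A+\nabla\varphi)\dd y:\
\varphi\in W^{1,\infty}_0(Q;\RR^4)\Big\}.
\end{equation}
It is convex along rank-one directions, and so it is convex in $\xi$ and in each
column of $\eta$. A separately convex function is locally Lipschitz, with a
constant controlled by its local bounds. If it has linear growth, then it is
globally Lipschitz.

\section{Proof of Theorem~\ref{main}}\label{smain}

In this section, we take Theorem~\ref{relax} and Lemma~\ref{dens} for granted.
We first check that the constraints can be met.

\begin{lemma}\label{nonempty}
There is a Lipschitz map $w\in\calA$ with $P(w)=0$. In particular, $m_0$ and
$\bar m$ are finite.
\end{lemma}

\begin{proof}
Choose $\theta$ and an orthonormal basis $n_1,n_2,n_3$ such that
$\intO u_0=(\intO b_0)\cos\theta\,n_1$. The function
$\omega(x):=2\pi\calL^2(\{y\in\Omega:y_1<x_1\})/\calL^2(\Omega)$ is Lipschitz
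and uniformly distributed on $[0,2\pi]$. Take $u:=\fint_\Omega b_0$ and
$v:=\cos\theta\,n_1+\sin\theta(\cos\omega\,n_2+\sin\omega\,n_3)$.
\end{proof}

The mean brightness alone is easy to correct. Let $u_n$ take values in $I$, and
let $\fint_\Omega u_n\to\bar r\in\inte I$. Fix $r_-<\bar r<r_+$ in $I$. For
large $n$ and a suitable choice of sign, there is $t_n$ such that
\begin{equation}\label{flat}
u_n^\flat:=(1-t_n)u_n+t_nr_\pm\quad\text{has mean }\bar r,\qquad
0\le t_n\le C\Big|\fint_\Omega u_n\dx-\bar r\Big| .
\end{equation}
For every constant $s\in S^2$ and every $v_n$ with $(u_n,v_n)\in\calA$, we then
have $F(u_n^\flat,s)\le2\intO|\nabla u_n|\le F(u_n,v_n)$. The next lemma
corrects all four averages
\[
\calM(w):=\intO(u,uv)\dx\in\RR^4 .
\]

\begin{lemma}\label{corr}
Let $w\in L^1(\Omega;I\times S^2)$ be such that $\fint_\Omega u\in\inte I$ and
$v$ is not a.e.\ constant on $\{u\ne0\}$. Let $w_n\in\calA$ converge to $w$ in
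$L^1$, with $\sup_nF(w_n)<\infty$, and set $e_n:=|\calM(w_n)-\calM(w)|$. For
large $n$, there is $w_n'\in\calA$, which is Lipschitz if $w_n$ is, such that
$\calM(w_n')=\calM(w)$ and
\[
\|w_n'-w_n\|_{L^1}\le Ce_n,\qquad F(w_n')\le F(w_n)+Ce_n,\qquad
\Ffid(w_n')\le\Ffid(w_n)+Ce_n .
\]
\end{lemma}

\begin{proof}
We have $e_n\to0$, and we may assume that $e_n>0$. The sequence $\{u_n\}$ is
bounded in $W^{1,1}$, hence in $L^2$.

\step1 We introduce a convex cone of variations $k=(\zeta,Y,V)$, where
$Y\in C_c^\infty(\Omega;\RR^3)$ and
\begin{itemize}
\item if $I=[\alpha,\beta]$, then $\zeta(x,r)=a_1(\beta-r)+a_2(\alpha-r)$ with
$a_1,a_2\ge0$, and $V\in C^\infty_c(\Omega;\RR^2)$;
\item if $I$ is unbounded, then $\zeta(x,r)=\varphi(x)\min\{|r|,1\}$ with
$\varphi\in C_c^\infty(\Omega)$, and $V=0$.
\end{itemize}
Let $|k|$ be the sum of the $W^{1,\infty}$-norms of $\zeta$, $Y$, and $V$. For
small $|k|$, the map $\psi:=\mathrm{id}+V$ is a diffeomorphism of $\Omega$, and
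\[
w^k:=\big(u+\zeta(\cdot,u),\,\Pi(v+Y)\big)\circ\psi^{-1}
\]
takes values in $I\times S^2$. A change of variables shows that $\calM(w^k)$
depends continuously on $k$ and that
\begin{gather}
\calM(w^k)=\calM(w)+L_w(k)+O\big((1+\|u\|_{L^1})|k|^2\big),\label{expand}\\
L_w(k):=\intO\Big[\big(\zeta(x,u)+u\dive V\big)(1,v)
+\big(0,\,u(Y-(Y\cdot v)v)\big)\Big]\dx .\nonumber
\end{gather}
This holds for every map in $L^1(\Omega;I\times S^2)$, and $L_w(k)$ is
continuous in $w\in L^1$ for fixed $k$.

We claim that $L_w$ maps the cone onto $\RR^4$. Otherwise, there is a nonzero
$(a,q)\in\RR\times\RR^3$ with $(a,q)\cdot L_w(k)\le0$ for all $k$. Testing with
$\pm Y$ gives $q=(q\cdot v)v$ on $\{u\neq0\}$. If $I$ is unbounded, testing with
$\pm\varphi$ gives $a+q\cdot v=0$ on $\{u\ne0\}$. If $I=[\alpha,\beta]$, testing
with $\pm V$ shows that $u(a+q\cdot v)$ is a constant $c$. Testing with $\zeta$
then gives
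\[
c\intO\frac{\beta-u}u\dx\le0,\qquad c\intO\frac{\alpha-u}u\dx\le0 .
\]
Since $\fint_\Omega u\in(\alpha,\beta)$, it follows that $c=0$. In all cases,
$q=-av$ on $\{u\neq0\}$. Hence $a\neq0$ and $v$ is constant there, a
contradiction.

Choose $k_i^\pm$ such that $L_w(k_i^\pm)$ is $\pm$ the $i$-th coordinate vector.
For $y\in\RR^4$, set $k(y):=\sum_i(y_i^+k_i^++y_i^-k_i^-)$. Then
$L_w(k(y))=y$ and $|k(y)|\le C|y|$.

\step2 We steepen $u_n$ slightly and then solve the constraint. Let
$\lambda_n:=1+C_0e_n$, with $C_0>0$ to be chosen. Partition $I$ into intervals
of length at most $e_n^2$, with $0$ as a node if $0\in I$. Let $S_n:I\to I$ be a
continuous, piecewise affine map with slopes $\pm\lambda_n$ that fixes the nodes
and maps each interval into itself. For large $n$, three pieces per interval
suffice. Put $\hat w_n:=(S_n(u_n),v_n)$. Then
\[
|\hat u_n-u_n|\le e_n^2,\qquad|\hat u_n|\le(1+Ce_n)|u_n|,\qquad
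|\nabla\hat u_n|=\lambda_n|\nabla u_n|\quad\text{a.e.}
\]
Since $\hat w_n\to w$ in $L^1$, \eqref{expand} gives
$\calM(\hat w_n^{k(y)})=\calM(w_n)+y+o(e_n)$, uniformly for $|y|\le2e_n$. For
large $n$, the continuous map $y\mapsto y-\calM(\hat w_n^{k(y)})+\calM(w)$
therefore sends the ball $\{|y|\le2e_n\}$ into itself. By Brouwer's theorem, it
has a fixed point $y_n$. The map $w_n':=\hat w_n^{k(y_n)}$ satisfies
$\calM(w_n')=\calM(w)$.

\step3 We estimate $F(w_n')$. Let $r,t,\sigma$ be the values of
$u_n,|\nabla u_n|,|\nabla v_n|$ at $x$. Let $r',t',\sigma'$ be the corresponding
values for $w_n'$ at $\psi(x)$. There is $C_1$, independent of $C_0$, such that
\[
|t'-\lambda_nt|\le C_1e_n(\lambda_nt+1),\qquad
\sigma'\le\sigma+C_1e_n(\sigma+1).
\]
Also $|r'|\le(1+Ce_n)|r|$. Take $C_0:=3C_1$. For large $n$, we get
$t'\ge t+C_1e_n(t-1)$. If $t\ge1$, then $g(t')\le g(t)$. If $t\le1$, then
$g(t')\le g(t)+Ce_n\le(1+Ce_n)g(t)$, because $g$ is Lipschitz and $g(1)>0$.
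Consequently,
\[
H(r',t',\sigma')\le(1+Ce_n)H(r,t,\sigma)+Ce_n(1+|r|).
\]
As $|\det\nabla\psi-1|\le Ce_n$, we obtain $F(w_n')\le F(w_n)+Ce_n$. In
particular, $w_n'\in\calA$.

\step4 We prove the remaining estimates. We have
$|w_n'\circ\psi-w_n|\le Ce_n$. By \eqref{dual}, passing from $w_n$ to
$w_n'\circ\psi$ changes $\Ffid$ by at most $Ce_n$. This suffices if $I$ is
unbounded, since then $\psi=\mathrm{id}$.

If $I=[\alpha,\beta]$, then $\{w'_n\}$ is bounded in $L^\infty\cap W^{1,1}$.
Integrating along the diffeomorphisms $\mathrm{id}+tV$, we get
$\|\varphi\circ\psi-\varphi\|_{L^1}\le Ce_n\|\nabla\varphi\|_{L^1}$ for every
$\varphi\in W^{1,1}$. With $\varphi=w_n'$, this controls $\|w_n'-w_n\|_{L^1}$
and the change in $\intO|v-c_0|^2=\intO(2-2v\cdot c_0)$. For bounded $f$ and for
$\varphi$ as in \eqref{dual}, it also gives
\[
\intO(f\circ\psi^{-1}-f)\cdot\varphi\dx
=\intO f\cdot\big((\varphi\circ\psi)\det\nabla\psi-\varphi\big)\dx
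\le Ce_n\|f\|_\infty .
\]
Thus $\|f\circ\psi^{-1}-f\|_*\le Ce_n\|f\|_\infty$, which controls the other two
terms of $\Ffid$.
\end{proof}

For monochrome data, the linearized constraint may be degenerate, and we use
duality instead.

\begin{lemma}\label{mono}
Assume that \eqref{H} holds, $I\neq\RR$, and $c_0$ is a constant $s$. Let
$w_n\in\calA$ satisfy $\sup_nF(w_n)<\infty$ and $P(w_n)\to0$. Then
$m_0\le F(w_n)+\Ffid(w_n)+CP(w_n)$ for large $n$.
\end{lemma}

\begin{proof}
Let $\lambda:=\lambda_v+\lambda_b$ and
$\mathcal C:=\{u\in W^{1,1}(\Omega;I):\intO u=\intO b_0\}$. For
$u\in\mathcal C$, testing $m_0$ with $(u,s)$ gives
$m_0-2\intO|\nabla u|\le\lambda\|u-b_0\|_*$. The left-hand side is concave on
the convex set $\mathcal C$. By the sandwich form of the Hahn--Banach theorem,
there is $R\in L^2(\Omega)$ such that
\begin{equation}\label{sandwich}
\intO Rf\dx\le\lambda\|f\|_*\quad(f\in L^2),\qquad
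m_0\le2\intO|\nabla u|\dx+\intO R(u-b_0)\dx\quad(u\in\mathcal C).
\end{equation}
Taking $f=\pm1$ and $f=\dive V$ with $V\in C^1_c$, we see that $R$ has zero mean
and that $|DR|(\Omega)\le\lambda$.

Write $R=R_1+R_2$, where $R_1:=T_kR-\fint_\Omega T_kR$. By the coarea formula,
$|DR_1|(\Omega)+|DR_2|(\Omega)=|DR|(\Omega)$, and $|DR_2|(\Omega)$ decreases
continuously from $|DR|(\Omega)$ to $0$ as $k$ runs over $[0,\infty)$. Hence
there is a finite $k$ with $|DR_1|(\Omega)\le\lambda_v$ and
$|DR_2|(\Omega)\le\lambda_b$. The function $R_1$ is bounded. Since
$u_n(1-v_n\cdot s)$ is nonnegative and has integral at most $P(w_n)$,
\eqref{dual2} yields
\[
\Ffid(w_n)\ge\intO R_1(u_nv_n\cdot s-b_0)\dx+\intO R_2(u_n-b_0)\dx
\ge\intO R(u_n-b_0)\dx-\|R_1\|_\infty P(w_n).
\]
Now apply \eqref{sandwich} to $u_n^\flat$ from \eqref{flat}, with
$\bar r=\fint_\Omega b_0$, and use $\|u_n^\flat-u_n\|_{L^2}\le CP(w_n)$.
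\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
\step1 \emph{(compactness and lower bound)} Let $\eps_n\ge0$, $\eps_n\to0$, and
$\sup_nE_{\eps_n}(w_n)<\infty$. Then $P(w_n)\to0$, and $\{(u_n,u_nv_n)\}$ is
bounded in $W^{1,1}$ by Poincar\'e's inequality. Along a subsequence, it
converges to some $(u,U)$ in $L^1$, a.e., and weakly in $L^2$. If $\ell>0$, then
$\{v_n\}$ is bounded in $W^{1,1}$ by Lemma~\ref{dens}(b), and we may assume that
$v_n\to v$ in $L^2$. If $\ell=0$, we set $v:=U/u$ on $\{u\ne0\}$ and $v:=c_0$ on
$\{u=0\}$.

In both cases, $\iota(w_n)\to\iota(w)$ in $L^1$, $P(w)=0$, and
\[
\|v_n-c_0\|_{L^2}^2=\|v-c_0\|_{L^2}^2+\|v_n-v\|_{L^2}^2+o(1).
\]
We may assume that $\|v_n-v\|_{L^2}$ converges. By Theorem~\ref{relax}(i) and
\eqref{dual}, we have $w\in X$ and
\begin{equation}\label{liminf}
\liminf_{n\to\infty}E_{\eps_n}(w_n)\ge\calF(w)+\Ffid(w)
+\lambda_c\lim_{n\to\infty}\|v_n-v\|^2_{L^2}.
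\end{equation}
In particular, if $\limsup_nE_{\eps_n}(w_n)\le\bar m$, then $w$ is a minimizer,
$w_n\to w$ in $L^1$, and $E_{\eps_n}(w_n)\to\bar m$.

\step2 \emph{(upper bound)} Let $w\in X$, and take $w_n$ from
Theorem~\ref{relax}(ii). Then $u_nv_n\to uv$ in $L^2$. Hence
$\Ffid(w_n)\to\Ffid(w)$ and $P(w_n)\to0$. It follows that $m_\eps\le\bar m$ for
every $\eps>0$. Step~1, applied to almost minimizers, now proves (i), and it
proves (iii) for $\eps_n>0$.

\step3 \emph{(exact constraints)} Assume \eqref{H}. Since $m_0\ge m_\eps$, we
have $m_0\ge\bar m$. Let $w$ be a minimizer in $X$, and take $w_n$ as in Step~2.
If $v$ is not constant on $\{u\ne0\}$, then Lemma~\ref{corr} gives
$m_0\le\limsup_nE_0(w_n')\le\bar m$.

Suppose instead that $v=s$ on $\{u\neq0\}$. Then
$\intO b_0c_0=s\intO u=s\intO b_0$, and so $c_0=s$ a.e. With $u_n^\flat$ as in
\eqref{flat} and $\bar r=\fint_\Omega b_0$, we have $P(u_n^\flat,s)=0$ and
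\[
m_0\le\limsup_{n\to\infty}E_0(u_n^\flat,s)\le\calF(w)+\Ffid(u,s)\le\bar m .
\]
Thus $m_0=\bar m$, and Step~1 completes the proof of (iii).

\step4 \emph{(exact penalization)} Assume \eqref{H}, and assume that
$I\ne\RR$ or $c_0$ is not constant. If the last claim in (ii) fails, then there
are $\eps_n\to0^+$ and $w_n\in\calA$ with $E_{\eps_n}(w_n)<m_0=\bar m$. By
Step~1, we may assume that $w_n\to w\in X$ in $L^1$. If $c_0$ is not constant,
then $v$ is not constant on $\{u\neq0\}$, as we saw in Step~3, and
Lemma~\ref{corr} applies with $e_n\le P(w_n)$. If $c_0$ is constant, then
Lemma~\ref{mono} applies. Either way, for large $n$,
\[
m_0\le F(w_n)+\Ffid(w_n)+CP(w_n)\le E_{\eps_n}(w_n)<m_0,
\]
a contradiction.
\end{proof}

\begin{remark}\label{sharp}
Without \eqref{H}, the identity $m_0=\bar m$ may fail. Let $p=2$,
$\ell<\infty$, $I=[\alpha,\beta]$, and $b_0\equiv\alpha$. Let $c_0$ take two
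different values on the two sides of a line that cuts $\Omega$. Then
$\bar m\le\calF(b_0,c_0)$, a finite bound that does not depend on $\lambda_c$.
On the other hand, $P(w)=0$ forces $u\equiv\alpha$, so that
$m_0\ge\inf_v\intO(g(0)|\nabla v|^2+\lambda_c|v-c_0|^2)\dx$. Since
$c_0\notin W^{1,2}$, this tends to $\infty$ with $\lambda_c$.
\end{remark}

\section{Proof of Theorem~\ref{relax}}\label{srelax}

We study the densities in Subsection~\ref{sdens} and prove two auxiliary lemmas
in Subsection~\ref{saux}. The lower and upper bounds follow in
Subsections~\ref{slow} and~\ref{sup}.

\subsection{Properties of $\Qh$, $N_\ell$, and $d_\ell$}\label{sdens}

Let $\ell<\infty$. The expression minimized in \eqref{defN} is convex and
positively $1$-homogeneous in $(\tau,|\eta|)$. Hence $N_\ell(r,\cdot)$ is a
seminorm, and $N_\ell$ is non-decreasing in $|r|$, $|\xi|$, and $|\eta|$.
Comparing $\tau$ with $\ell^{1/p}|\eta|$, and letting $\tau$ decrease to
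$|\xi|+\ell^{1/p}|\eta|$, we find
\begin{equation}\label{Nbound}
\max\{N_0(r,A),\,\ell^{1/p}|\eta|\}\le N_\ell(r,A)
\le2|\xi|+(|r|+3\ell^{1/p})|\eta| .
\end{equation}
Also, $|N_\ell(r,A)-N_\ell(r',A)|\le|r-r'||\eta|$. Moreover,
\begin{equation}\label{dequiv}
C^{-1}|\iota(a)-\iota(b)|\le d_\ell(a,b)\le C|\iota(a)-\iota(b)|.
\end{equation}
The first inequality follows from \eqref{Nbound}. For the second, join
$a=(r_1,s_1)$ to $b=(r_2,s_2)$ by a great-circle arc at brightness $r_1$
followed by a segment, and use $|r_1||s_1-s_2|\le|r_1s_1-r_2s_2|+|r_1-r_2|$.

Now let $\ell\in[0,\infty]$. Set $\phi(\sigma):=\inf_{t\ge0}\{t+g(t)\sigma^p\}$,
and let $\Phi$ be the greatest convex minorant of $\phi$ on $[0,\infty)$. Both
functions are non-decreasing and vanish at $0$. For $\lambda\ge1$, we have
$\phi(\lambda\sigma)\le\lambda^p\phi(\sigma)$, and therefore
$\Phi(\lambda\sigma)\le\lambda^p\Phi(\sigma)$. Define
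\[
\Lambda(r,A):=|\xi|+|r||\eta|+\Phi(|\eta|).
\]
This function is convex in $A$, and
$\Lambda(r,A+B)\le2^p(\Lambda(r,A)+\Lambda(r,B))$.

\begin{lemma}\label{dens}
\begin{itemize}
\item[(a)] We have $\frac12\Lambda\le\Qh\le C\Lambda$. The function $\Qh$ is
continuous, and it is $2$-Lipschitz in $\xi$. For every $L\in\RR^{3\times3}$,
\begin{equation}\label{Lcomp}
\Qh(r,\xi,L\eta)\le\max\{1,\|L\|\}^p\,\Qh(r,\xi,\eta).
\end{equation}
\item[(b)] We have $\Qh\ge N_0$. For $0<\ell'<\ell$, there is $C_{\ell'}$ such
that $\Qh\ge N_{\ell'}-C_{\ell'}$. If $\ell=\infty$, then
$\Phi(\sigma)/\sigma\to\infty$ as $\sigma\to\infty$.
\item[(c)] If $\ell<\infty$, then $\Phi(\sigma)\le6\ell^{1/p}\sigma$, the
function $\Qh(r,\cdot)$ is $C(1+|r|)$-Lipschitz, and
\begin{equation}\label{rankone}
\Qh(r,A+B)\le\Qh(r,A)+N_\ell(r,B)\qquad\text{whenever }\rank B\le1 .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
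(a) We have $h\ge\phi(|\eta|)+\sqrt{|\xi|^2+r^2|\eta|^2}\ge\Lambda/2$, and
$\Lambda$ is convex. This gives the lower bound. If $\tau\ge|\xi|$, then $\xi$
is a convex combination of vectors of length $\tau$. By convexity in $\xi$,
\begin{equation}\label{steep}
\Qh(r,A)\le H(r,\tau,|\eta|)\qquad\text{for all }\tau\ge|\xi| .
\end{equation}
Taking $\tau=|\xi|+t$ and minimizing over $t$, we get
$\Qh\le2|\xi|+|r||\eta|+2\phi(|\eta|)$. Write the columns of $\eta$ as
$\sigma_1n_1$ and $\sigma_2n_2$, with $|n_i|=1$ and $\sigma_i\ge0$. Then
\[
\Qh(r,A)-2|\xi|-|r|(\sigma_1+\sigma_2)\le
2^{p+1}\big(\phi(\sigma_1)+\phi(\sigma_2)\big).
\]
The left-hand side is separately convex in $\sigma_1$ and $\sigma_2$. We may
therefore replace $\phi$ by $\Phi$, one variable at a time. This proves the
upper bound.

As a function of $\xi$, $\Qh$ is convex and at most $2|\xi|$ plus a constant, so
it is $2$-Lipschitz. Applying $L$ to the last three components of the test
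functions in \eqref{defQ} gives \eqref{Lcomp}. For $r\neq0$, we have
\begin{equation}\label{rcomp}
h(0,A)\le h(r',A)\le\max\{1,|r'/r|\}\,h(r,A),
\end{equation}
and the same holds for $\Qh$. Since $\Qh$ is upper semicontinuous by
\eqref{defQ}, it is continuous in $r$. It is locally Lipschitz in $A$, locally
uniformly in $r$, and so it is continuous.

(b) Clearly $h\ge N_0$. Choose $T>0$ such that $g(t)\ge\ell't^{1-p}$ for
$t\ge T$. Since $g$ is non-increasing,
\[
h(r,A)\ge H(r,|\xi|+T,|\eta|)-2T\ge N_{\ell'}(r,A)-2T .
\]
These minorants are convex, so they lie below $\Qh$. By (a) and \eqref{Nbound},
$C\Phi(\sigma)\ge(\ell')^{1/p}\sigma-C_{\ell'}$, with $C$ independent of
$\ell'$. This gives the last claim.

(c) Let $B=(\xi,\eta)$ have rank at most one, and let $\tau>|\xi|$ and
$\lambda\ge1$. By rank-one convexity, $\Qh(r,0)=0$, and \eqref{steep},
\[
\Qh(r,B)\le\frac{\Qh(r,\lambda B)}\lambda
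\le\tau+\sqrt{\tau^2+r^2|\eta|^2}
+(\lambda\tau)^{p-1}g(\lambda\tau)\frac{|\eta|^p}{\tau^{p-1}} .
\]
Taking the lower limit as $\lambda\to\infty$, we obtain
$\Qh(r,B)\le N_\ell(r,B)$. For $r=0$ and $\xi=0$, this and \eqref{Nbound} give
the bound on $\Phi$. By (a), $\Qh(r,A)\le C(1+|r|)|A|$, and the Lipschitz bound
follows. Finally, the convex function $t\mapsto\Qh(r,A+tB)$ is at most
$tN_\ell(r,B)+C(1+|r|)|A|$ for $t\geq0$. Its slope therefore never exceeds
$N_\ell(r,B)$.
\end{proof}

The next two remarks are not needed in the proofs.

\begin{remark}
Let $I\ne\RR$, $r_1\ge r_2>0$, and let $\theta\in[0,\pi]$ be the angle between
$s_1$ and $s_2$. For $0<\rho\le r_2$, set
$\omega(\rho):=\theta-\arccos(\rho/r_1)-\arccos(\rho/r_2)$. The shortest path
from $r_1s_1$ to $r_2s_2$ in $\RR^3\setminus B(0,\rho)$ has length
\[
L(\rho)=\begin{cases}|r_1s_1-r_2s_2|&\text{if }\omega(\rho)\le0,\\
\sqrt{r_1^2-\rho^2}+\sqrt{r_2^2-\rho^2}+\rho\,\omega(\rho)&\text{otherwise.}
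\end{cases}
\]
A curve with least brightness $\rho$ costs at least $r_1+r_2-2\rho+L(\rho)$, and
the shortest path above costs no more. Hence
\[
d_0\big((r_1,s_1),(r_2,s_2)\big)=
\inf\{r_1+r_2-2\rho+L(\rho):\ \rho\in I,\ 0<\rho\le r_2\}.
\]
Since $L'=\omega^+\le\theta$, the optimal choice is $\rho=r_2$ whenever
$\theta\le2$. This covers any two colors in the positive octant. For $p=1$,
comparing Theorem~\ref{relax} with \cite[Thm.~1.2]{FFM} on pure jumps shows that
the cell formula $K(a,b,\nu)$ of that paper equals $d_0(a,b)$.
\end{remark}

\begin{remark}\label{bulk}
If $p>1$ and $g^{-1/(p-1)}$ is concave, then $H(r,\cdot,\cdot)$ is convex. In
that case, \eqref{steep} gives $\Qh(r,A)=\min_{\tau\ge|\xi|}H(r,\tau,|\eta|)$.

If $\ell=0$ and $r\ne0$, then $\Qh(r,A)=N_0(r,A)$ if and only if $\rank A\le1$.
Sufficiency follows from Lemma~\ref{dens}. For necessity, suppose that equality
holds with $\rank A=2$, and let $\{\varphi_n\}$ be minimizing in \eqref{defQ}.
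By Jensen's inequality, the integral of the weighted term tends to $0$, and the
integral of the Euclidean norm $\sqrt{|\xi|^2+r^2|\eta|^2}$ along
$A+\nabla\varphi_n$ tends to its value at $A$. The latter forces
$\mathsf P\nabla\varphi_n\to0$ in $L^1$, where $\mathsf P$ is the orthogonal
projection with kernel $\RR A$. The operator $\mathsf P\nabla$ is elliptic,
because $\RR A$ contains no rank-one matrix. By the Calder\'on--Zygmund
weak-type estimate, $\nabla\varphi_n\to0$ in measure. Fatou's lemma gives
$g(|\xi|)|\eta|^p\le0$, a contradiction.
\end{remark}

\subsection{Auxiliary Lemmas}\label{saux}

\begin{lemma}\label{lsc}
Fix $r\in\RR$ and $A\in\RR^{4\times2}$. If $z_n\in W^{1,1}(Q;\RR^4)$ and
$z_n\to0$ in $L^1$, then
$\Qh(r,A)\le\liminf_n\int_Q\Qh(r,A+\nabla z_n)\dd y$.
\end{lemma}

\begin{proof}
We omit $r$, and we apply $\Lambda$ also to vectors. By Lemma~\ref{dens}(a), we
may assume that $\int_Q\Lambda(\nabla z_n)\le C$. For $Q'\Subset Q$ and large
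$i$, Jensen's inequality gives
$\int_{Q'}\Lambda(z_n-\varrho_i*z_n)\le i^{-1}\int_Q\Lambda(\nabla z_n)$. For
fixed $i$, $\varrho_i*z_n\to0$ uniformly on $Q'$. Hence
$\int_{Q'}\Lambda(z_n)\to0$.

The quasiconvexity inequality holds for compactly supported $W^{1,1}$ test
functions $z$ with $\Lambda(\nabla z)\in L^1$. Indeed, one can mollify $z$ and
use Jensen's inequality and Lemma~\ref{dens}(a) to pass to the limit.

Fix $\theta\in(0,1)$ and $m\in\NN$. Take
$\chi_1,\dots,\chi_m\in C_c^\infty(Q;[0,1])$, equal to $1$ on $\theta Q$, such
that the sets $O_i:=\{0<\chi_i<1\}$ are disjoint. Testing with $\chi_iz_n$, we
get
\[
\Qh(A)\le\int_Q\Qh(A+\nabla z_n)\dd y+C\calL^2(Q\setminus\theta Q)
+C\int_{O_i}\Lambda(\nabla z_n)\dd y+C_{m,\theta}\int_{O_i}\Lambda(z_n)\dd y .
\]
Average over $i$. Then let $n\to\infty$, $m\to\infty$, and $\theta\to1$, in this
order.
\end{proof}

We will use the following extension property. There is a constant $C$ such that
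every $L$-Lipschitz map from a subset of $\RR^2$ into $S^2$ has a $CL$-Lipschitz
extension $\RR^2\to S^2$. By \cite{LS}, this holds for every complete target in
which maps on $S^0$ and $S^1$ extend to the unit ball with a proportional
Lipschitz constant. The sphere $S^2$ is such a target. Indeed, a loop of bounded
length omits a cap of definite size, so it can be filled by stereographic
projection. An $L$-Lipschitz map on $\partial Q$ with $L>1$ reduces to this
case: divide $Q$ into $\lceil L\rceil^2$ equal squares, send the interior
vertices to one point, and send the interior edges to shortest arcs.

\begin{lemma}\label{sob}
Let $K\subset I$ be a compact interval with nonempty interior, and let
$\delta>0$. Let $w\in W^{1,1}(\Omega;K\times S^2)$ satisfy
$\Phi(|\nabla v|)\in L^1$. Then there are Lipschitz maps
$w_n:\Omega\to K\times S^2$ such that $w_n\to w$ in $L^2$ and
\[
\limsup_{n\to\infty}F(w_n)\le\intO\big(\Qh(u,\nabla w)+\delta\big)\dx .
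\]
If $0\notin K$, then also $w_n\rightharpoonup w$ in $W^{1,1}$.
\end{lemma}

\begin{proof}
\step1 We approximate $w$ strongly. Let $f:=|\nabla v|\chi_\Omega$, let $Mf$ be
its Hardy--Littlewood maximal function, and let
$\Psi(\sigma):=\sigma+\Phi(\sigma)$. Outside a null set,
\[
|v(x)-v(y)|\le C|x-y|\big(1+Mf(x)+Mf(y)\big).
\]
This is classical on cubes, and it carries over to $\Omega$ by bi-Lipschitz
charts, since $v$ is bounded. Hence there is a $Cn$-Lipschitz map
$\bar v_n:\RR^2\to S^2$ that equals $v$ a.e.\ on $\Omega\cap\{Mf\le n\}$. The
function $\Psi$ is doubling, and $\Psi(\sigma)/\sigma$ is non-decreasing. By the
weak-type inequality for $M$,
\[
\int_{\{Mf>n\}}\Psi(|\nabla\bar v_n|)\dx\le C\frac{\Psi(n)}n\int_{\{f>n/2\}}f\dx
\le C\int_{\{f>n/2\}}\Psi(f)\dx\to0 .
\]
Mollifying $u$ and contracting its range, we find Lipschitz functions $\bar u_n$
with values in compact subsets of $\inte K$ such that $\bar u_n\to u$ in
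$W^{1,1}$. Set $\bar w_n:=(\bar u_n,\bar v_n)$. By Lemma~\ref{dens}(a) and
Vitali's convergence theorem,
\begin{equation}\label{strong}
\bar w_n\to w\ \text{ in }W^{1,1},\qquad
\Qh(\bar u_n,\nabla\bar w_n)\to\Qh(u,\nabla w)\ \text{ in }L^1 .
\end{equation}

\step2 We add oscillations. By continuity and compactness, there is a
non-decreasing function $\Gamma:\NN\to(0,\infty)$ with the following property.
For $r\in K$ and $|A|\le R$, some $\varphi\in W_0^{1,\infty}(Q;\RR^4)$ satisfies
\[
\|\nabla\varphi\|_\infty\le\Gamma(R),\qquad
\int_Qh(r,A+\nabla\varphi)\dd y<\Qh(r,A)+\delta .
\]
Fix $n\ge2$. For each Lebesgue point $x$ of $\nabla\bar w_n$, choose such a
function $\varphi_x$ for $r=\bar u_n(x)$, $A=\nabla\bar w_n(x)$, and the least
admissible $R$. On $Q_x:=x+\rho Q$, consider
$w':=\bar w_n+\rho\varphi_x((\cdot-x)/\rho)$. For all small $\rho$, we have
$Q_x\Subset\Omega$, $u'\in K$, $|w'-\bar w_n|\le1/n$, and
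\[
\int_{Q_x}h(u',\nabla w')\le\int_{Q_x}\big(\Qh(\bar u_n,\nabla\bar w_n)
+\delta\big),\qquad\fint_{Q_x}|\nabla\bar w_n|\ge\tfrac12|\nabla\bar w_n(x)| .
\]
By Vitali's covering theorem, countably many disjoint such squares cover almost
all of $\Omega$. The $\varphi_x$ are equi-Lipschitz, so these perturbations
define a Lipschitz map $w_n'$ on $\Omega$. Set $w_n:=(u_n',\Pi(v_n'))$. Since
$|\nabla v_n|\le(1-1/n)^{-1}|\nabla v_n'|$, we have
\[
F(w_n)\le(1-1/n)^{-p}\intO\big(\Qh(\bar u_n,\nabla\bar w_n)+\delta\big)\dx .
\]
Together with \eqref{strong}, this proves the first assertion.

\step3 Assume that $0\notin K$, so that $|A|\le Ch(r,A)$ for $r\in K$. Let
$O_{n,R}$ be the union of the squares whose centers satisfy
$|\nabla\bar w_n(x)|>R$. Then $\calL^2(O_{n,R})\le C/R$. Outside $O_{n,R}$, we
have $|\nabla w_n'|\le|\nabla\bar w_n|+\Gamma(R)$. Moreover,
\[
\int_{O_{n,R}}|\nabla w_n'|\dx\le
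C\int_{O_{n,R}}\big(\Qh(\bar u_n,\nabla\bar w_n)+\delta\big)\dx .
\]
By \eqref{strong}, the right-hand side tends to $0$ as $R\to\infty$, uniformly
in $n$. Thus $\{\nabla w_n'\}$ and $\{\nabla w_n\}$ are equi-integrable, and
$w_n\rightharpoonup w$ in $W^{1,1}$.
\end{proof}

\subsection{On the Lower Bound}\label{slow}

We prove Theorem~\ref{relax}(i). We may assume that $F(w_n)$ has a finite limit
and that $h(u_n,\nabla w_n)\calL^2$ converges weakly-$\star$ to a measure
$\mu=\mu^a\calL^2+\mu^s$. By Lemma~\ref{dens}, $\{\iota(w_n)\}$ is bounded in
$W^{1,1}$, and $\{\nabla v_n\}$ is equi-integrable if $\ell=\infty$. Hence
$w\in\calD$. The terms of $\calF$ are given by mutually singular measures, so it
suffices to show that $\mu$ dominates each of them.

\step1 \emph{(bulk part)} Let $x_0\in\Omega$, $r_0:=u(x_0)$, and
$A:=\nabla w(x_0)$. We show that $\mu^a(x_0)\ge\Qh(r_0,A)$ for a.e.\ $x_0$. If
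$\ell=0$, then $\nabla w=0$ a.e.\ on $\{u=0\}$, and there is nothing to prove on
that set. We may thus assume that $|r_0|+\ell>0$. We may also assume that $x_0$
is a point of approximate differentiability of $\iota(w)$, and that
$\rho^{-2}\mu(x_0+\rho Q)\to\mu^a(x_0)<\infty$.

Choose $\rho_k\to0$ with $\mu(x_0+\rho_k\partial Q)=0$. By a diagonal argument,
there are $n_k\to\infty$ such that the functions
\[
r_k(y):=u_{n_k}(x_0+\rho_ky),\qquad
z_k(y):=\frac{w_{n_k}(x_0+\rho_ky)-w(x_0)}{\rho_k}-Ay
\]
satisfy
\begin{equation}\label{blow}
z_k\to0\text{ in measure on }Q,\qquad
\int_Qh(r_k,A+\nabla z_k)\dd y\to\mu^a(x_0).
\end{equation}
If $\ell=0$, we use here that $v=(uv)/u$ and $v_n\to v$ in measure on
$\{u\neq0\}$, a set of density one at $x_0$. If $\ell>0$, then $w\in BV$, and we
can even require that $z_k\to0$ in $L^1$.

Suppose that $\ell=\infty$, and let $\eta_k$ consist of the last three rows of
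$A+\nabla z_k$. By Lemma~\ref{dens}(a)--(b), $\{\eta_k\}$ is equi-integrable.
Moreover,
\[
h(r_0,A+\nabla z_k)\le h(r_k,A+\nabla z_k)+(|r_0|-|r_k|)^+|\eta_k| .
\]
The factor $(|r_0|-|r_k|)^+$ is bounded and tends to $0$ in measure, so the last
term tends to $0$ in $L^1$. Lemma~\ref{lsc} gives $\Qh(r_0,A)\le\mu^a(x_0)$.

Suppose that $\ell<\infty$. On $\{|z_k|\le1\}$, we have $|r_k-r_0|\le C\rho_k$.
By \eqref{rcomp} and \eqref{blow},
\[
\limsup_{k\to\infty}\int_{\{|z_k|\le1\}}\Qh(r_0,A+\nabla z_k)\dd y\le\mu^a(x_0).
\]
Since $|r_0|+\ell>0$, Lemma~\ref{dens}(b) gives
$\int_{\{|z_k|\le1\}}|\nabla z_k|\le C$. Choose $\delta_k\to0$ with
$\calL^2(\{|z_k|>\delta_k\})\to0$, and integers $j_k\to\infty$ with
$2^{j_k}\delta_k\to0$. For large $k$, some $t_k=2^i\delta_k$ with $0\le i<j_k$
satisfies $\int_{\{t_k<|z_k|<2t_k\}}|\nabla z_k|\le C/j_k$. Set
$z_k':=\min\{1,(2-|z_k|/t_k)^+\}\,z_k$. Then $z_k'\to0$ uniformly, and
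$|\nabla z_k'|\le3|\nabla z_k|$. By the linear growth of $\Qh(r_0,\cdot)$,
\[
\int_Q\Qh(r_0,A+\nabla z_k')\dd y\le
\int_{\{|z_k|\le t_k\}}\Qh(r_0,A+\nabla z_k)\dd y
+C\calL^2(\{|z_k|>\delta_k\})+\frac C{j_k}.
\]
Again, Lemma~\ref{lsc} gives $\Qh(r_0,A)\le\mu^a(x_0)$.

\step2 \emph{(jump part)} We always have $\mu\ge|Du|+|D(uv)|\ge2|Du|$. This
completes the proof if $\ell=\infty$, and it gives the Cantor part if $\ell=0$.

Let $\ell<\infty$, and let $\mu_\ell$ be a weak-$\star$ cluster point of
$N_\ell(u_n,\nabla w_n)\calL^2$. Since $N_{\ell'}\ge(\ell'/\ell)N_\ell$ for
$0<\ell'<\ell$, Lemma~\ref{dens}(b) gives $\mu_\ell^s\le\mu^s$.

Fix $a\in I\times S^2$. By \eqref{dequiv}, $d_\ell(a,w)$ is a Lipschitz function
of $\iota(w)$. Restricting to lines in a countable dense set of directions, we
see that $|\nabla d_\ell(a,w_n)|\le N_\ell(u_n,\nabla w_n)$ a.e. Therefore,
\[
\mu_\ell\ge|D(d_\ell(a,w))|\ge
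|d_\ell(a,w^+)-d_\ell(a,w^-)|\,\calH^1\llcorner J .
\]
Taking the supremum over a countable dense set of points $a$, we conclude that
$\mu^s\ge d_\ell(w^+,w^-)\calH^1\llcorner J$.

\step3 \emph{(Cantor part for $0<\ell<\infty$)} Now $w\in BV$, and
$N_\ell(r,\cdot)$ is a norm on $\RR^4$. Let $N^*(r,\cdot)$ be its dual norm. Fix
$q\in\mathbb Q^4$, $z_0=(r_0,s_0)$, and $\theta$ with $N^*(r_0,q)<\theta<1$. For
small $\delta>0$, set
\[
b(z):=\theta\big(\delta-N_\ell(r_0,z-z_0)\big)^+,\qquad
\psi(z):=\max\{-b(z),\min\{q\cdot(z-z_0),b(z)\}\}.
\]
The function $\psi$ is $\theta$-Lipschitz for the norm $N_\ell(r_0,\cdot)$. It
vanishes where $|r-r_0|\ge\delta$, and it equals $q\cdot(z-z_0)$ in a
neighborhood $O$ of $z_0$. If $\delta$ is small enough, then
$\theta N_\ell(r_0,\cdot)\le N_\ell(r,\cdot)$ for $|r-r_0|\le\delta$. Hence
$|\nabla\psi(w_n)|\le N_\ell(u_n,\nabla w_n)$, and so $\mu_\ell\ge|D\psi(w)|$.

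By locality, $\mu^s\ge|q^TD^cw|$ on $\{\tilde w\in O\}$. By a countable
covering, this inequality holds on $\{N^*(\tilde u,q)<1\}$. Alberti's theorem
gives $D^cw=a\otimes\nu\,|D^cw|$ with $|\nu|=1$. Taking the supremum over $q$,
we obtain
$\mu^s\ge N_\ell(\tilde u,a)|D^cw|=N_\ell(\tilde u,a\otimes\nu)|D^cw|$.\qed

\subsection{On the Upper Bound}\label{sup}

We prove Theorem~\ref{relax}(ii). Let $\overline F(w)$ be the infimum of
$\liminf_nF(w_n)$ over all sequences of Lipschitz maps $w_n\in\calA$ that
converge to $w$ in $L^2$. By a diagonal argument, this infimum is attained, and
$\overline F$ is lower semicontinuous in $L^2$. In view of the lower bound, it
suffices to prove that $\overline F(w)\le\calF(w)$ when $\calF(w)<\infty$. By
Lemma~\ref{sob}, this holds if $u$ is bounded and $w\in W^{1,1}$. In Steps 1--4,
we assume that $u$ takes values in a compact interval $K=I\cap[-k,k]$ with
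nonempty interior.

\step1 \emph{(the case $\ell=\infty$)} Let $u_n$ be the mollifications of $u$.
By Lemmas~\ref{sob} and~\ref{dens}(a),
\[
\overline F(u_n,v)\le\intO\Qh(u_n,\nabla u,\nabla v)\dx
+2\|\nabla u_n-\nabla u\|_{L^1}.
\]
Dominated convergence and \eqref{mol1} give $\overline F(w)\le\calF(w)$.

\step2 Let $\ell<\infty$ and $w\in BV(\Omega;K\times S^2)$. Put
$\nu:=|D^cw|$ and $B:=\mathrm dD^cw/\mathrm d\nu$. We show that, with $C$
independent of $w$,
\begin{equation}\label{rough}
\overline F(w)\le\intO\Qh(u,\nabla w)\dx+\intO N_\ell(\tilde u,B)\dd\nu
+C|D^jw|(\Omega).
\end{equation}

Take a smooth $\chi:\RR\to[0,1]$ with $\chi=1$ on $[0,\frac12]$ and $\chi=0$ on
$[\frac34,\infty)$. For $y\in B(0,\frac14)\subset\RR^3$, set
$\pi_y(s):=\Pi(s-\chi(|s|)y)$. For $|s|\le1$ and $s\ne y$, we have
$\|\nabla\pi_y(s)\|\le C/|s-y|$ and $|\pi_y(s)-s|\le8(1-|s|)$. There is $C_1$
such that, for $z=(r,s)\in K\times\overline{B(0,1)}$,
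\begin{equation}\label{avg}
\fint_{B(0,1/4)}\Qh(r,\xi,\nabla\pi_y(s)\eta)\dd y\le
f(z,A):=\Qh(r,A)+C_1(1-|s|)|A| .
\end{equation}
For $|s|\ge\frac34$, this follows from $\|\nabla\pi_y(s)\|\le1/|s|$,
\eqref{Lcomp}, and the linear growth of $\Qh$. For $|s|\le\frac34$, it follows
from the linear growth and the local integrability of $1/|y|$ in $\RR^3$.

Let $w_n$ be the mollifications of $w$. They take values in
$K\times\overline{B(0,1)}$, and $v_n(\overline\Omega)$ is a compact null set in
$\RR^3$. By \eqref{avg} and Fubini's theorem, there is
$y_n\notin v_n(\overline\Omega)$ such that the Lipschitz map
$w_n':=(u_n,\pi_{y_n}\circ v_n)$ satisfies
\[
\overline F(w_n')\le\intO\Qh(u_n,\nabla w_n')\dx\le\intO f(w_n,\nabla w_n)\dx .
\]
Moreover, $w_n'\to w$ in $L^2$.

Let $\mathcal R$ be the cone of matrices of rank at most one. By
Lemma~\ref{dens}(c), there is $C_2$ such that
\[
f(z,A+A')\le f(z,A)+\Theta(z,A'),\qquad
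\Theta(z,A'):=N_\ell(r,A')+C_2\operatorname{dist}(A',\mathcal R)
+C_1(1-|s|)|A'| .
\]
Both $f$ and $\Theta$ are continuous, and they are Lipschitz in the matrix
variable, uniformly in $z$. The function $\Theta(z,\cdot)$ is positively
$1$-homogeneous. By \eqref{mol1} and dominated convergence,
\[
\overline F(w)\le\intO\Qh(u,\nabla w)\dx
+\limsup_{n\to\infty}\intO\Theta(w_n,\varrho_n*D^cw)\dx+C|D^jw|(\Omega).
\]
Let $B'\in C_c(\Omega;\RR^{4\times2})$. Then
$\limsup_n\|\varrho_n*D^cw-(\varrho_n*\nu)B'\|_{L^1}\le\|B-B'\|_{L^1(\nu)}$.
By homogeneity, Fubini's theorem, \eqref{mol2}, and $\nu(S_w)=0$,
\[
\intO\Theta\big(w_n,(\varrho_n*\nu)B'\big)\dx
=\intO\intO\varrho_n(x-y)\,\Theta(w_n(x),B'(x))\dx\dd\nu(y)
\to\intO\Theta(\tilde w,B')\dd\nu .
\]
Let $B'\to B$ in $L^1(\nu)$. Since $|\tilde v|=1$ and $B\in\mathcal R$
$\nu$-a.e., we have $\Theta(\tilde w,B)=N_\ell(\tilde u,B)$. This proves
\eqref{rough}.

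\step3 Under the assumptions of Step~2, we show that
$\overline F(w)\le\calF(w)$. First, the Cantor term in \eqref{rough} is that of
$\calF$ also when $\ell=0$. Indeed, the chain rule gives
$D^c(uv)=\tilde v\otimes D^cu+\tilde uD^cv$ and $\tilde v^TD^cv=0$.

For $x\in J_w$, let $\nu_x$ be the normal, and let $w_x$ be the map equal to
$w^\pm(x)$ on the half-planes $\{\pm(\cdot-x)\cdot\nu_x>0\}$. Set
$j(x):=|w^+(x)-w^-(x)|$ and $d(x):=d_\ell(w^+(x),w^-(x))$. Fix $\delta>0$. For
$\calH^1$-a.e.\ $x\in J_w$, there are arbitrarily small balls $B_\rho=B(x,\rho)$
with $|Dw|(\partial B_\rho)=0$ and
\begin{gather*}
\rho j(x)\le|D^jw|(B_\rho),\qquad
2\rho\,d(x)\le\int_{J_w\cap B_\rho}d\dd\calH^1+\delta\rho j(x),\\
\int_{\partial B_\rho}|w-w_x|\dd\calH^1<\delta\rho j(x).
\end{gather*}
The first two inequalities follow from the rectifiability of $J_w$ and the
differentiation of measures. The third, where $w$ denotes the trace, follows
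from $\fint_{B_\rho}|w-w_x|\to0$ and Fubini's theorem.

By the Vitali--Besicovitch theorem, we can choose finitely many such balls
$B_i=B(x_i,\rho_i)\Subset\Omega$, with disjoint closures, such that
$|D^jw|(\Omega\setminus\bigcup_iB_i)<\delta$. Their total area can be taken less
than $\delta$, because $\calL^2(J_w)=0$.

Let $\gamma_i$ be a Lipschitz curve from $w^-(x_i)$ to $w^+(x_i)$, with
$N_\ell$-length at most $d(x_i)+\delta j(x_i)$, extended by constants outside
$[0,1]$. Truncating its first component does not increase the length, so we may
assume that it lies in $K\times S^2$. Define
\[
w^\delta(x):=\gamma_i\big(t\,(x-x_i)\cdot\nu_{x_i}\big)\ \text{ in }B_i,\qquad
w^\delta:=w\ \text{ elsewhere.}
\]
Then $w^\delta\in BV(\Omega;K\times S^2)$. If $t$ is large, the jump of
$w^\delta$ across $\partial B_i$ has mass less than $\delta\rho_ij(x_i)$. Hence
$|D^jw^\delta|(\Omega)\le\delta(1+|D^jw|(\Omega))$.

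In $B_i$, the gradient of $w^\delta$ has rank at most one. By \eqref{rankone}
and Fubini's theorem,
\[
\int_{B_i}\Qh(u^\delta,\nabla w^\delta)\dx\le2\rho_i\big(d(x_i)+\delta j(x_i)\big)
\le\int_{J_w\cap B_i}d\dd\calH^1+3\delta|D^jw|(B_i).
\]
Applying \eqref{rough} to $w^\delta$, we get
$\overline F(w^\delta)\le\calF(w)+C\delta$. Since $w^\delta\to w$ in $L^2$ as
$\delta\to0$, the claim follows. This settles the case of bounded $u$ when
$\ell>0$.

\step4 \emph{(the case $\ell=0$)} Now only $W:=(u,uv)$ is known to be in $BV$.
Let $\bar v:\Omega\to S^2$ be piecewise constant on a square grid. For $\tau>0$,
set $O_\tau:=\{|u|\le\tau\}$, and let $v_\tau:=\bar v$ on $O_\tau$ and
$v_\tau:=v$ elsewhere. By the coarea formula,
$\int_0^1\Per_\Omega(O_\tau)\dd\tau<\infty$. We let $\tau\to0$ along a sequence
such that $\tau\Per_\Omega(O_\tau)\to0$. Outside $O_\tau$, $v$ equals the
bounded $BV$ function $(uv)u/\max\{u^2,\tau^2\}$. Hence $v_\tau\in BV$, and
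Step~3 applies to $w_\tau:=(u,v_\tau)$.

The function $Y:=u(\bar v-v)$ is in $BV$, and $|Y|\le2|u|$. The components of
$uv_\tau-uv$ are $T_{2\tau}(Y^i)\chi_{O_\tau}$. Their total variations are at
most
\[
\int_{-2\tau}^{2\tau}\Per_\Omega(\{Y^i>t\})\dd t+2\tau\Per_\Omega(O_\tau)\to0 .
\]
Thus $W_\tau:=(u,uv_\tau)\to W$ uniformly and in the norm of $BV$. In
particular, the Cantor terms converge. By \eqref{dequiv}, the jump densities of
$w_\tau$ converge $\calH^1$-a.e.\ on $J$. They are bounded, on and off $J$, by
$C|W^+-W^-|+C|(W_\tau-W)^+-(W_\tau-W)^-|$, and the integral of the last term
tends to $0$. So the jump terms converge as well. The bulk term does not
increase, since $\Qh(u,\nabla u,0)\le2|\nabla u|\le\Qh(u,\nabla w)$.

Now $v_\tau$ converges in $L^2$ to the map $v'$ that equals $v$ on $\{u\ne0\}$
and $\bar v$ on $\{u=0\}$. Therefore $\overline F(u,v')\le\calF(w)$. Letting
$\bar v\to v$ in $L^2$, we obtain $\overline F(w)\le\calF(w)$.

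\step5 \emph{(unbounded brightness)} Let $\ell\in[0,\infty]$, and set
$w_k:=(T_ku,v)$. Then $w_k\to w$ in $L^2$, because $u\in BV\subset L^2$. The
maps $T_ku$ and $(T_ku)v$ are $1$-Lipschitz functions of $u$ and of $uv$,
respectively, so $w_k\in\calD$. If $\ell<\infty$, then $N_\ell$ is
non-decreasing in $|r|$ and $|\xi|$, and so $(r,s)\mapsto(T_kr,s)$ does not
increase $d_\ell$. Hence, in all three regimes, the singular terms of
$\calF(w_k)$ do not exceed those of $\calF(w)$.

The bulk integrands of $w_k$ and $w$ agree on $\{|u|<k\}$. By
Lemma~\ref{dens}(a), they are dominated by $C\Qh(u,\nabla w)$. Therefore
$\overline F(w)\le\liminf_k\calF(w_k)\le\calF(w)$.\qed

\section{Proof of Theorem~\ref{extra}}\label{sextra}

(i) Take $w_n$ from Theorem~\ref{relax}(ii). If $v$ is not constant, replace
$w_n$ by the map $w_n'$ of Lemma~\ref{corr}. If $v$ is constant, replace it by
$(u_n^\flat,v)$, with $\bar r=\fint_\Omega u$ in \eqref{flat}. For large $n$,
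the new maps are Lipschitz and have the required averages. They are uniformly
bounded and converge to $w$ in $L^1$, hence in $L^2$. The upper limit of their
energies is at most $\calF(w)$, and Theorem~\ref{relax}(i) gives convergence.

(ii) Weak convergence in $W^{1,1}$ implies convergence in $L^1$. By
Theorem~\ref{relax}(i), the infimum is at least $\intO\Qh(u,\nabla w)\dx$. If
this integral is finite, then $\Phi(|\nabla v|)\in L^1$ by Lemma~\ref{dens}(a).
Lemma~\ref{sob}, with $K=I$ and arbitrary $\delta>0$, then gives the opposite
inequality.\qed

\end{document}
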